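\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\lambda}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Lc}{\mathcal L}
\newcommand{\LM}{\mathcal{LM}}
\newcommand{\Tb}{\boldsymbol T}
\newcommand{\sbf}{\boldsymbol s}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf Conformal spectra and coset characters\\ of fused logarithmic minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $n\times n$ fused Temperley-Lieb loop models are conjectured to realise the higher-level logarithmic minimal models $\LM(P,P';n)$. We prove this conjecture for the spectra on the strip. For every fusion level $n$, every crossing parameter $0<\la<\pi/n$ and every number $d$ of defects, the Hamiltonian on the cabled standard module has real spectrum. Its complete low-lying spectrum converges, with multiplicities, to that of the logarithmic coset character with Kac labels $(1,d+1)$. For $\la=(p'-p)\pi/p'$, the coset has $P=np-(n-1)p'$ and $P'=p'$, and every $\LM(P,P';n)$ arises in this way. The fused Forrester-Baxter chains similarly yield characters of the nonunitary minimal cosets. The proof starts from the fusion hierarchy and uses neither a string hypothesis nor an assumption on the zeros of the eigenvalues. It also identifies each low-lying energy with the corner transfer matrix energy of a lattice path.
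\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%

The logarithmic minimal model $\LM(p,p')$~\cite{PRZ} is the Temperley-Lieb (TL) loop model with fugacity $2\cos\la$, where $\la=(p'-p)\pi/p'$. Fusing $n\times n$ blocks of its faces gives another integrable loop model. On the side of conformal field theory, Pearce and Rasmussen~\cite{PR} constructed the logarithmic cosets $\LM(P,P';n)$, with central charges
\be
 c=\frac{3n}{n+2}\Big[1-\frac{2(n+2)(P'-P)^2}{n^2PP'}\Big],\qquad 1\le P<P',\qquad \gcd\Big(P,\frac{P'-P}{n}\Big)=1.
\label{eq:c}
\ee
These were conjectured in~\cite{PR,PRT} to be the scaling limits of the fused lattice models. Morin-Duchesne, Pearce and Rasmussen~\cite{MPR} derived the functional equations of the lattice models and left two problems open: to relate $P,P'$ to $p,p'$, and to extract the central charges and conformal weights from these equations. From corner transfer matrix calculations, Tartaglia and Pearce~\cite{TP} later proposed
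\be
 P=np-(n-1)p',\qquad P'=p',\qquad 0<\la<\pi/n,
\label{eq:ident}
\ee
both for the loop models and for the fused Forrester-Baxter models. This interval of $\la$ accounts for all the cosets.

There are well established methods for calculating conformal data from functional equations~\cite{BR,KP,Suzuki,MKP}. They take as input the positions of the zeros of an eigenvalue, or a string hypothesis for its Bethe roots. They do not prove that a given pattern of zeros occurs, or that the patterns considered exhaust the low-lying states. Rigorous finite-size results have been obtained for families of Bethe states of the spin-$\frac12$ chain~\cite{Koz}. More recently, conformally invariant scaling limits have been established for six-vertex and random-cluster models~\cite{DKLM,ADHLM,OAI}. Those results concern unfused models with positive weights. For the fused loop models, the evidence known to us consists of numerics at $n=2$~\cite{PRT} and one-dimensional sums at $n\le3$~\cite{TP}.

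We determine the complete low-lying spectrum on the strip for all $n$ and all $0<\la<\pi/n$. The result, Theorem~\ref{thm:main}, establishes \eqref{eq:ident} at the level of spectra. Its proof has three parts.

First, we control every eigenvalue of low energy. The loop model is not Hermitian, but its spectrum is contained in that of a Hermitian spin chain, as was known for $n=1$~\cite{MRRS}. This bounds the first $n$ members of the fusion hierarchy. The next member, which enters the $T$-system, has no unitary $R$-matrix once $\la>\pi/(n+1)$. We replace it by a maximum principle for Baxter's function $Q$, based on the three-term relation that underlies the integral equations of~\cite{Suzuki}.

Second, we show that the scaled energies are quantised. A reciprocity law for the Bethe roots, in the spirit of the tame symbol~\cite{Deligne}, takes the place of the dilogarithm calculation of~\cite{KP}. It gives the dependence of every energy on $\la$.

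Third, we count the states. Widely separated inhomogeneities label the eigenvalues by paths, a device familiar from completeness proofs~\cite{TV}. We show that the energy of an eigenvalue is the one-dimensional sum weight of its path. Correspondences of this kind were proposed for rational models in~\cite{FP}.

Section~\ref{sec:model} states the theorem, and Section~\ref{sec:transfer} sets up the functional relations. Section~\ref{sec:low} contains the estimates and the quantisation, and Section~\ref{sec:paths} completes the proof. Rational models are treated in Section~\ref{sec:rational}, and Section~\ref{sec:concl} lists what remains open. The longer proofs are given in the appendices.

\subsection{Notation}

Parameters and shifts:
\be
 u=x+iy,\qquad b=\pi-n\la,\qquad s=d+1,\qquad \la_0=\frac{\pi}{n+2},\qquad f^{[k]}(u)=f(u+\tfrac{k\la}2).
\ee
Weight functions, for inhomogeneities $z_k\ge0$:
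\be
 \sigma(u)=\sin 2u,\qquad \phi(u)=\prod_k\sin(u-iz_k)\sin(u+iz_k),\qquad \Phi_j=\phi^{[1-j]}\phi^{[3-j]}\cdots\phi^{[j-1]}.
\ee
Distinguished lines and strip:
\be
 a_k=\big(k-\tfrac{n+1}2\big)\la,\qquad a=a_n,\qquad \Sigma=\{a\le x\le\pi-a\},\qquad \bar x=\min\big(\tfrac{n+1}2\la,\tfrac\pi2\big).
\ee
Reference density and its potentials:
\be
 \rho(y)=\sum_{k,\pm}\frac1{2\la\cosh\frac{\pi(y\pm z_k)}{\la}},\qquad
 v(u)=\int\log|\sin(u-iy')|\,\rho(y')\,dy',\qquad V(u)=\sum_{k=1}^n v(u-a_k).
\ee
Green potential, extended by zero to $|x|\le\pi/2$ and then with period $\pi$:
\be
 \gamma(u)=-\sum_{k,\pm}\log\Big|\tan\frac{\pi(u\pm iz_k)}{2\la}\Big|\quad(|x|\le\tfrac\la2),\qquad\quad \Gamma=\gamma^{[-1]}-\gamma^{[2n-1]}.
\ee
Scaling variable and conformal shift:
\be
 \zeta(y)=Ne^{-\pi|y|/\la},\qquad h_s(\la)=\frac{\la}{4b}-\frac{s^2\la}{4\pi}.
\ee
In a vertical strip, $\langle f\rangle$ is the holomorphic function with modulus $e^f$ that is nonnegative on the real axis. We call $y$ the \emph{height} of $u$. The $U_k$ are the Chebyshev polynomials of the second kind. All estimates are uniform for $\la$ in a compact subset of $(0,\pi/n)$. In them, $c$ and $C$ are positive constants, and $\delta>0$ is fixed and small compared with $b$ and $\la$.

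%%%%%%%%%%%%%%%%%%%%
\section{Fused loop models and their conformal spectra}
\label{sec:model}
%%%%%%%%%%%%%%%%%%%%

\paragraph{Hamiltonian}
For $0<\la<\pi/n$, the Wenzl-Jones projector on $n$ strands exists. Applying it to each of $N$ cables in the standard TL module with $Nn$ nodes and $d$ defects gives the cabled standard module $V^d_{N,n}$ of~\cite{MPR}. Let $X_k^{(j)}$ be the generalised monoid that joins cables $j$ and $j+1$ by $k$ nested half-arcs, above and below. The fused face operator~\cite{MPR} and the Hamiltonian are
\be
 X^{(j)}(u)=\sum_{k=0}^nX^{(j)}_k\prod_{l=0}^{k-1}\frac{\sin((n-l)\la)\,\sin(l\la+u)}{\sin((l+1)\la)\,\sin((n-l)\la-u)},\qquad
 \boldsymbol H=-\sum_{j=1}^{N-1}\partial_uX^{(j)}(0)=-\sum_{j=1}^{N-1}\sum_{k=1}^n\frac{X_k^{(j)}}{\sin k\la}.
\ee

\paragraph{Coset characters}
Consider the integrable $\widehat{sl}_2$ module of level $n$ and top spin $\ell/2$. Let $\mathcal H^d_\ell$ be its subspace of $sl_2$ highest weight vectors of spin $d/2$. Define
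\be
 \chi_{s,\ell}(q)=q^{h_s(\la)}\,\tr_{\mathcal H_\ell^d}\,q^{L_0-\frac n{8(n+2)}}
 =q^{\frac{(\pi-sb)^2}{4n\pi b}}\big[c^\ell_{s-1}(q)-q^{s/n}c^\ell_{s+1}(q)\big],
\label{eq:char}
\ee
where the $c^\ell_m$ are the Kac-Peterson string functions. Under \eqref{eq:ident} we have $P/P'=b/\pi$, and \eqref{eq:char} is the Kac character $\chi_{1,s;\ell}^{P,P';n}$ of~\cite{PR,PRT}.

\begin{Theorem}
\label{thm:main}
Let $n\ge1$ and $0<\la<\pi/n$. The eigenvalues of $\boldsymbol H$ on $V^d_{N,n}$ are real. List them with algebraic multiplicity as $E_1\le E_2\le\dots$, and write
\be
 E_k=Nf_{\rm bulk}+f_{\rm bdy}+\frac{\pi^2}{\la N}\,\Ec_k,
\label{eq:scaled}
\ee
with the constants \eqref{eq:free}. Fix $d$, and let $N\to\infty$ with fixed parity and $Nn\equiv d\bmod2$. Then every $\Ec_k$ converges, and
\be
 \sum_{k\ge1}q^{\,\lim\Ec_k}=\chi_{d+1,\ell}(q),\qquad \ell=\begin{cases}0,&N\text{ even},\\ n,&N\text{ odd}.\end{cases}
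\ee
Moreover, for each $L$, eigenvalues with $\Ec_k\le L$ occur only for $d$ below a bound independent of $N$.
\end{Theorem}

The vacuum $d=\ell=0$ has $\lim\Ec_1=-c/24$ with
\be
 c=\frac{3n}{n+2}-\frac{6n\la^2}{\pi(\pi-n\la)},
\ee
which is \eqref{eq:c}. For example, superconformal dense polymers ($n=2$, $\la=\pi/3$) have $c=-\frac52$, and superconformal percolation ($n=2$, $\la=\pi/4$) has $c=0$.

Changing the sign of the TL generators sends $\la$ to $\pi-\la$ and $\boldsymbol H$ to $-\boldsymbol H$. The theorem therefore applies to $-\boldsymbol H$ for $\pi-\pi/n<\la<\pi$. For $n=2$, this gives the relation $P=|2p-p'|$ of~\cite{PRT}.

%%%%%%%%%%%%%%%%%%%%
\section{Transfer matrices and Baxter functions}
\label{sec:transfer}
%%%%%%%%%%%%%%%%%%%%

Unless stated otherwise, $\la/\pi$ is irrational from now on. Our estimates are uniform in $\la$, and the spectrum at fixed $N$ is continuous in $\la$, so the conclusions extend to rational values.

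\subsection{Fusion hierarchy and $TQ$-relation}

Give the two faces of column $k$ the inhomogeneities $\pm iz_k$. Let $\Tb_j(u)$ be the double-row transfer tangle $\boldsymbol D^{n,j}$ of~\cite{MPR}, with $u$ measured from the crossing-symmetric point and with scalar factors removed. An explicit formula is given in Appendix~\ref{app:spin}. A joint eigenvalue $T_j(u)$ consists of even trigonometric polynomials, with $T_0=1$ and $T_1$ of degree $N$ in $\cos2u$. The fusion hierarchy reads
\be
 \sigma^{[-1]}\sigma^{[j]}\,T_j^{[-1]}T_1^{[j]}=\sigma\,\sigma^{[j-1]}\,T_{j+1}+\sigma^{[-2]}\sigma^{[j+1]}\phi^{[j+n]}\phi^{[j-n-2]}\,T_{j-1}^{[-2]}.
\label{eq:hier}
\ee
The scalar factor of the fused faces, the local inversion relation and the braid limit give, respectively,
\be
 T_{n+1}(iz_k)=0,\qquad T_1=2\cos\la\;\phi^{[n]}\ \text{ at }u=\tfrac\la2,\tfrac{\pi+\la}2,\qquad \lim_{u\to i\infty}T_1/\phi=2\cos s\la.
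\label{eq:values}
\ee
If all $z_k=0$, the corresponding eigenvalue $E$ of $\boldsymbol H$ is determined by
\be
 T_n=\frac{\sigma^{[n]}}{\sigma}\,\Phi_n^{[n]}\Big(1+2E\,(u-\tfrac\la2)+O\big((u-\tfrac\la2)^2\big)\Big).
\label{eq:Ham}
\ee

\begin{Proposition}
\label{prop:herm}
{\rm(i)} Each $T_j$ is real on the real axis. For $1\le j\le n$ and $x=\la/2$, we have $|T_j|\le C|\Phi_j^{[n]}|$, with $C$ independent of $N$, $d$ and the $z_k$.

{\rm(ii)} If $0<z_1<\dots<z_N$, the joint spectrum on $V^d_{N,n}$ is simple.
\end{Proposition}

This is proved in Appendix~\ref{app:spin}. By \eqref{eq:Ham}, part (i) implies that $\boldsymbol H$ has real spectrum. The next proposition provides the two Baxter polynomials of~\cite{PS} for every eigenvalue.

\begin{Proposition}
\label{prop:Q}
The polynomials $Q$ in $\cos2u$ that satisfy
\be
 \sigma\,T_1Q=\sigma^{[1]}\phi^{[n]}Q^{[-2]}+\sigma^{[-1]}\phi^{[-n]}Q^{[2]}
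\label{eq:TQ}
\ee
form a two-dimensional space, with degrees $\frac12(Nn+1\mp s)$. For a suitable real basis $Q,\tilde Q$, the Wronskians $W_k=\tilde Q^{[k]}Q^{[-k]}-\tilde Q^{[-k]}Q^{[k]}$ satisfy
\be
 W_{j+1}=\sigma\,\Phi_{n-j}T_j,\qquad 0\le j\le n.
\label{eq:W}
\ee
\end{Proposition}

\begin{proof}
First let the $z_k$ be distinct and nonzero. The difference of the two sides of \eqref{eq:TQ}, divided by $\sigma$, maps polynomials of degree at most $m$ to polynomials of degree at most $m+N$. Its image vanishes at the two points in \eqref{eq:values}. On the $n+1$ points $iz_k-\frac{n\la}2,\dots,iz_k+\frac{n\la}2$, the map acts by a tridiagonal matrix. By \eqref{eq:hier}, its determinant is proportional to $T_{n+1}(iz_k)=0$. The image thus satisfies $N+2$ linear conditions, which are independent for large $m$. Hence the kernel has dimension at least two.

The limit in \eqref{eq:values} allows only the two stated degrees. General $z_k$ are reached by a limit in the Grassmannian. By \eqref{eq:TQ}, the function $W_1/(\sigma\Phi_n)$ has periods $\la$ and $\pi$, so it is constant. It is nonzero because $\tilde Q/Q$ is not constant. Equation \eqref{eq:W} now follows by induction from \eqref{eq:hier}.
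\end{proof}

We shall use two Pl\"ucker identities,
\be
 W_{n+1}Q^{[n-1]}=W_1^{[n]}Q^{[-n-1]}+W_n^{[-1]}Q^{[n+1]},\qquad
 W_{n+1}^{[1]}W_{n+1}^{[-1]}=W_1^{[n+1]}W_1^{[-n-1]}+W_nW_{n+2}.
\label{eq:Pl}
\ee

\subsection{Normalised relations}

\paragraph{Bulk factors}
The density $\rho$ is the harmonic measure on each side of the strip $|x|<\la/2$, seen from the points $\pm iz_k$. Consequently
\be
 \log|\phi|=v^{[1]}+v^{[-1]}-\gamma.
\label{eq:bal}
\ee
For $1\le j\le n$, let $\omega_j$ be the even function equal to $\log|\Phi_j^{[n]}|+V^{[-j-1]}-V^{[j-1]}$ for $x\ge0$. By \eqref{eq:bal}, it equals $\sum_{k=1}^j(v^{[n-j+2k]}+v^{[j-n-2k]})$ near $x=0$. It is therefore harmonic on $|x|\le\la/2+3\delta$. For $n\ge2$, $\omega_{n-1}$ is harmonic on $|x|<\la$, and $\omega_1$ on $|x|<\bar x$. Put $t_0=1$ and
\be
 t_j=T_j/\langle\omega_j\rangle,\qquad \psi=Q/\langle V\rangle,
\ee
where $\psi$ is defined separately on each strip between the lines $x=a_1,\dots,a_n$ modulo $\pi$. Since $\omega_j=\log|\Phi_j^{[n]}|$ on $x=\la/2$, Proposition~\ref{prop:herm} and the maximum principle give
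\be
 |t_j(u)|\le C\qquad(|x|\le\la/2,\ \ j\le n).
\label{eq:bound}
\ee
Inserting \eqref{eq:bal} into \eqref{eq:Pl} and \eqref{eq:TQ} gives
\begin{align}
 \sigma t_n\psi^{[n-1]}&=\sigma^{[n]}\psi^{[-n-1]}+\sigma^{[-1]}\langle-\Gamma\rangle\,t_{n-1}^{[-1]}\psi^{[n+1]},&&0\le x\le\tfrac\la2+3\delta,
\label{eq:R}\\
 \sigma t_n\psi^{[n-1]}&=\sigma^{[n]}\langle-\Gamma(-u)\rangle\,\psi^{[-n-1]}+\sigma^{[-1]}t_{n-1}^{[-1]}\psi^{[n+1]},&&-\tfrac\la2<x<0,\quad n\ge2,
\label{eq:Rm}\\
 \sigma t_1\psi&=\sigma^{[1]}\psi^{[-2]}+\sigma^{[-1]}\langle-\Gamma(u-a)\rangle\,\psi^{[2]},&&-a<x<\bar x,\quad n\ge2.
\label{eq:TQn}
\end{align}
Modulo $\pi$, the arguments of $\psi$ in \eqref{eq:R} are $a+u$, $a+b+u$ and $a+\la+u$. The strip $\Sigma$ has width $b+\la$, so all three lie in $\Sigma$ for small $x$. Since $\gamma$ decreases with $|x|$, we have $\Gamma\ge cx\zeta(y)$ in \eqref{eq:R} whenever $N$ of the $z_k$ vanish. In \eqref{eq:TQn}, $\Gamma(u-a)$ is nonnegative, and it is zero for $|x|\le a$.

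\paragraph{Boundary factor}
Let $\kappa=\sin(\frac b2-u)\sin(\frac b2+u)\kappa_0$. Here $\kappa_0$ is the even outer function on $|x|<\la/2$, positive on the real axis, for which $|\kappa|=|\sigma^{[n]}/\sigma|$ on $x=\la/2$. Then $B=\sigma\kappa/\sigma^{[n]}$ extends by reflection to a holomorphic function without zeros on $0<x<\la$. It satisfies
\be
 B(u)B(\la-u)=1,\qquad \kappa\to1,\quad \log B\to i(\pi-b)\quad(y\to+\infty).
\label{eq:B}
\ee
The convergence is exponential, and $\log B$ is real on the real axis. The last limit is found by following the argument along $x=0^+$, where $\kappa$ is positive.

If $b>\la+6\delta$, put $t=t_n/\kappa$. Otherwise put $t=(t_n-t_n(b/2))/\kappa$, which removes the poles at $\pm b/2$. Evenness of $Q$ about $\pi/2$ gives $W_{n+1}(b/2)=W_n((b-\la)/2)$. So if $N$ of the $z_k$ vanish, \eqref{eq:bound} yields $|t_n(b/2)|\le C|\tan\frac{\pi(b-\la)}{4\la}|^{2N}$. The subtraction then changes $t$ and $t'$ on $x=\la/2$ by $O(e^{-cN})$. Up to such an error, \eqref{eq:Ham} becomes \eqref{eq:scaled}, with
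\be
 \Ec=\frac{\la N}{2\pi^2}\,t'(\tfrac\la2),\qquad f_{\rm bulk}=-\frac1N\,\partial_xV(\tfrac{n\la}2)\Big|_{z_k=0},\qquad f_{\rm bdy}=\tfrac12B'(\tfrac\la2).
\label{eq:free}
\ee
Finally, $W_n$ is divisible by $\phi$, so the second identity in \eqref{eq:Pl} shows that
\be
 (t_n/\kappa)(\tfrac\la2+iz_k)=e^{2\pi i\theta_k},\qquad\theta_k\in\mathbb R.
\label{eq:theta}
\ee

%%%%%%%%%%%%%%%%%%%%
\section{Low-lying eigenvalues}
\label{sec:low}
%%%%%%%%%%%%%%%%%%%%

In this section, the chain has $N$ columns with $z_k=0$, and possibly one more column with an arbitrary inhomogeneity $z\ge0$. We define $\Ec$ by \eqref{eq:free}. The phase \eqref{eq:theta} of the extra column is denoted by $\theta$, with $\theta=0$ if that column is absent.

\subsection{A priori estimates}

\begin{Proposition}
\label{prop:apriori}
For each $A\ge1$ there is a constant $C_A$ with the following property. Let $y_*\ge\delta$, and suppose that $\zeta_*=\zeta(y_*)\ge C_A$ and $\Ec\le A\zeta_*$. Then $\Ec\ge-C\zeta_*$, and
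\be
 \log t(u)=-\frac{2\pi\Ec}N\cos\frac{\pi u}\la+O_A\Big(\frac{\zeta_*^2}{\zeta(y)^2}\Big)\qquad\big(|x|\le\tfrac\la2,\ \ \zeta(y)\ge C_A\zeta_*\big).
\label{eq:logt}
\ee
On the segment $x=\la/2$, $|y|\le y_*-1$, the function $t$ has a continuous logarithm that is $O_A(1)$. Finally, $d$ is bounded in terms of $A$ and $\zeta_*$.
\end{Proposition}

The proof is in Appendix~\ref{app:apriori}. In particular, all eigenvalues satisfy $\Ec\ge-C$.

A sequence of eigenvalues is called \emph{low-lying} if $N\to\infty$, $\Ec$ is bounded, and $\la$ converges to some $\la_\infty\in(0,\pi/n)$. The limit may be a rational multiple of $\pi$, and $z$ may vary freely. A sequence of heights is called \emph{intermediate} if $y\to\infty$ and $\zeta(y)\to\infty$.

\begin{Proposition}
\label{prop:plateau}
Along a low-lying sequence, $t_1(iy)$ converges at intermediate heights to a root $\tau$ of $U_n(\tau/2)=1$. This root depends only on $\la_\infty$. If $\la_\infty=\la_0$, then $\tau=2\cos\la_0$.
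\end{Proposition}

\subsection{Quantisation}

\begin{Proposition}
\label{prop:quant}
There is a constant $\varkappa_n$, depending only on $n$, such that every low-lying sequence with $\tau=2\cos\la_0$ satisfies
\be
 \Ec+\theta\equiv\frac{r^2\la}{4b}-\frac{s^2\la}{4\pi}+\varkappa_n+o(1)\pmod{\tfrac14\mathbb Z}
\label{eq:quant}
\ee
for some bounded sequence of odd integers $r$. If $\la_\infty/\pi$ is irrational, one can take $r=1$.
\end{Proposition}

These two propositions are proved in Appendices~\ref{app:plateau} and~\ref{app:quant}. To apply them, we need one explicit eigenvalue. At $\la=\la_0$, the label $n$ is a simple current of the $su(2)_n$ fusion rules. The simple quotient of $V^{\ell}_{N,n}$ is therefore one-dimensional, with $\ell$ as in Theorem~\ref{thm:main}. Each face operator acts on it by its singlet eigenvalue $\prod_{k=1}^n\sin(k\la+u)/\sin(k\la-u)$, so $E=-2(N-1)\cot\la_0$.

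At the same point, $\kappa=1$ and hence $f_{\rm bdy}=2\cot\la_0$. Also, $\sum_{k=0}^{n+1}v(u-a_k)$ is even and has period $\la_0$, and \eqref{eq:bal} then gives $f_{\rm bulk}=-2\cot\la_0$. Thus
\be
 \Ec=0\quad\text{on the simple quotient of }V^\ell_{N,n}\text{ at }\la=\la_0.
\label{eq:trivial}
\ee

\begin{Corollary}
\label{cor:lambda}
For every $\la_\infty$, low-lying sequences exist and $\tau=2\cos\la_0$. Let $\Ec_N(\la)$ be a continuous eigenvalue branch of the homogeneous chain which is bounded, as $N\to\infty$, at one value of $\la$. Then the oscillation of $\Ec_N(\la)-h_s(\la)$ on any compact subset of $(0,\pi/n)$ tends to zero.
\end{Corollary}

\begin{proof}
Consider an interval of $\la$ on which a branch is bounded and has $\tau=2\cos\la_0$. By \eqref{eq:quant}, its graph is within $o(1)$ of a finite union of analytic curves, which cross at finitely many points. Between crossings it follows one curve. Testing at an irrational multiple of $\pi$ shows that this curve has $r^2=1$. The curves with $r^2=1$ are disjoint, so the branch follows the same curve throughout. Hence $\Ec_N-h_s$ has oscillation $o(1)$ on the interval.

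Now take a branch through \eqref{eq:trivial} and a compact interval $J\ni\la_0$. Let $L$ exceed the oscillation of $h_s$ on $J$. Consider the largest subinterval of $J$ around $\la_0$ on which $\Ec_N\le L$. The root $\tau$ takes finitely many values, and by Proposition~\ref{prop:plateau} it cannot jump along the branch when $N$ is large. So the first paragraph applies, and the subinterval is all of $J$. Since $\tau$ depends only on $\la_\infty$, this proves the first assertion. The same continuation argument now applies to every branch.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Paths and one-dimensional sums}
\label{sec:paths}
%%%%%%%%%%%%%%%%%%%%

By Corollary~\ref{cor:lambda}, the states may be counted at small $\la$. Fix $\la<\pi/(8n)$ with $\la/\pi$ irrational.

\subsection{Labelling the eigenvalues}

Use the spacings $z_1,z_2-z_1,\dots,z_N-z_{N-1}$ as coordinates, and let them range over the cube $[0,\infty]^N$. A normalised face becomes a braid when its argument tends to $\pm i\infty$. The normalised transfer tangles, with $u$ measured from any $iz_j$, therefore extend continuously to the cube. By Proposition~\ref{prop:herm}(ii), their joint spectrum splits into continuous sheets over it.

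When $z_{j+1}-z_j=\infty$, the tangle $\Tb_1/\phi$ at heights far below $z_{j+1}$ is that of the first $j$ cables. At heights far from both $z_j$ and $z_{j+1}$ and between them, it is the braid transfer tangle of these cables. Its eigenvalue is $2\cos s_j\la$, where $s_j-1$ is their number of defects. At the corner where all spacings are infinite, the sheets are thus in bijection with the paths
\be
 \sbf=(s_0,\dots,s_N),\quad s_0=1,\quad s_N=s,\qquad s_j-s_{j-1}\in\{-n,-n+2,\dots,n\},\quad s_j+s_{j-1}\ge n+2.
\ee
Let $\Ec(\sbf)$ be the scaled energy of the sheet at the opposite corner, where the chain is homogeneous. Lift the phases \eqref{eq:theta} continuously from the value $0$ at the homogeneous corner. Their values at the infinite corner are denoted by $\theta_j(\sbf)$.

Let $G$ be the function of period $\pi/\la$ given by $G(s)=|s|/4-s^2\la/(4\pi)$ for $|s|\le\pi/\la$.

\begin{Proposition}
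\label{prop:phases}
For every $N$ and every path,
\be
 \theta_j(\sbf)=G(s_j)-G(s_{j-1})+\sum_{k=1}^{j-1}H_k,
\ee
where $H_k\ge0$ depends only on $s_{k-1},s_k,s_{k+1}$. If these three heights are below $\pi/(2\la)$, then $H_k=\frac14|s_{k+1}-s_{k-1}|$.
\end{Proposition}

This exact formula is proved in Appendix~\ref{app:phases}.

\subsection{Adding a column}

\begin{Proposition}
\label{prop:add}
Let $\sbf$ be a path with $N+1$ steps, and let $\sbf'$ consist of its first $N$ steps. If one of $\Ec(\sbf)$ and $\Ec(\sbf')$ stays bounded as $N\to\infty$, then so does the other, and
\be
 \Ec(\sbf)=\Ec(\sbf')+\theta_{N+1}(\sbf)+o(1).
\label{eq:add}
\ee
\end{Proposition}

\begin{proof}
Follow the sheet along the edge $z_1=\dots=z_N=0$, $z_{N+1}=z\in[0,\infty]$. The pair $(\Ec,\theta)$ equals $(\frac N{N+1}\Ec(\sbf),0)$ at $z=0$. It equals $(\Ec(\sbf'),\theta_{N+1}(\sbf))$ at $z=\infty$, because $\theta_{N+1}$ is constant on the face where the last spacing is infinite. By \eqref{eq:quant} and continuity, $\Ec+\theta$ is constant up to $o(1)$ on any interval on which $\Ec$ is bounded. It remains to bound $\Ec$ along the edge. We use two observations.

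(a) \emph{There is an $A$ such that, for all large $\Lambda$, a bound $\Ec\le\Lambda$ at one point of the interval $\{z:\zeta(z)\le\Lambda\}$ implies $\Ec<A\Lambda$ on all of it.} Otherwise $\Ec=A\Lambda$ at a second point. Choose $y>0$ with $\zeta(y)=KA\Lambda$, where $K$ is a large fixed constant. By \eqref{eq:logt}, $\log t(iy)\le-1/K$ at the second point, while $\log t(iy)=O(1/A)$ at the first. But \eqref{eq:Lip} shows that the two values of $t(iy)$ differ by $O(A^{-\la/\pi})$. This is impossible for large $A$.

(b) \emph{On an interval where $\zeta(z)\ge\Lambda$ and $\Ec\le2A\zeta(z)$, the oscillation of $\theta$ is $O_A(1)$.} Indeed, apply Proposition~\ref{prop:apriori} with $y_*=z+1$. The bounded logarithm in that proposition, evaluated at $\la/2+iz$, depends continuously on $z$. It therefore differs from $2\pi i\theta$ by a constant.

Take $\Lambda$ large compared with the given bound and with the constant in (b). Starting from $z=0$, (b) and continuity give $\Ec\le\Lambda$ until $\zeta(z)=\Lambda$, and (a) applies afterwards. Starting from $z=\infty$, (a) gives $\Ec<A\Lambda$ until $\zeta(z)=\Lambda$. Then (b) and continuity give $\Ec\le A\Lambda+O_A(1)<2A\Lambda$ down to $z=0$.
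\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Reality and the bound on $d$ have been proved above. Put
\be
 \Lc_\la(\sbf)=\sum_{k=1}^{N-1}(N-k)H_k,\qquad \Lc(\sbf)=\tfrac14\sum_{k=1}^{N-1}(N-k)\,|s_{k+1}-s_{k-1}|.
\ee
The ground path $1,n+1,1,n+1,\dots$ has all $H_k=0$. Any other path has $\sum_kH_k\ge\frac12$, as one sees at its first deviation from the ground path.

Remove the last step of a low-lying path. By Propositions~\ref{prop:phases} and~\ref{prop:add}, this preserves $\Ec-G(s_N)-\Lc_\la$ up to $o(1)$. Unless the path is the ground path, it lowers $\Ec-G(s_N)$ by at least $\frac12-o(1)$. Since $\Ec\ge-C$ and $G$ is bounded, the ground path is reached after boundedly many removals. Low-lying paths exist, so the ground path is low-lying. Conversely, a path with bounded $\Lc_\la$ is obtained from a ground path by adding boundedly many steps, so it is low-lying. The low-lying paths are therefore exactly those with bounded $\Lc_\la$, and for them
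\be
 \Ec(\sbf)=G(s)+\Lc_\la(\sbf)+C_N+o(1),
\label{eq:pathenergy}
\ee
with $C_N$ bounded and independent of the path and of $d$.

If either $\Lc_\la$ or $\Lc$ is less than $c/\la$, the path stays below $\pi/(2\la)$ and the two are equal. Taking $\la$ small, we may thus replace $\Lc_\la$ by $\Lc$ for any prescribed number of levels. The one-dimensional sum formula of~\cite{DJKMO}, which is also the path realisation of integrable modules~\cite{JMMO}, states that
\be
 \lim_{N\to\infty}\ \sum_{\sbf:\,s_N=d+1}q^{d/4+\Lc(\sbf)}=\tr_{\mathcal H^d_\ell}q^{L_0}
\ee
coefficientwise, with the parity of $N$ as in the theorem. Let $\Delta_1\le\Delta_2\le\dots$ be the eigenvalues of $L_0$ on $\mathcal H^d_\ell$. Corollary~\ref{cor:lambda} carries \eqref{eq:pathenergy} to all $\la\in(0,\pi/n)$:
\be
 \Ec_k(\la)=h_s(\la)+\Delta_k+C_N'+o(1),
\ee
where $C_N'$ is independent of $k$, $d$ and $\la$.

It remains to find $C'_N$. At $\la=\la_0$, the last equation reads
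\be
 \Ec_k=\Delta_k-\frac{d(d+2)}{4(n+2)}+\frac n{8(n+2)}+C'_N+o(1).
\ee
The first two terms cancel for $d=\ell$ and $k=1$. Their sum is positive for $d>n$, because $\Delta_k\ge d^2/(4n)$. The radical of $V^\ell_{N,n}$ is a quotient of $V^{2n+2-\ell}_{N,n}$~\cite{RSA}. For large $N$, the lowest eigenvalue on $V^\ell_{N,n}$ therefore belongs to the simple quotient. By \eqref{eq:trivial}, $C'_N\to-n/(8(n+2))$, which gives \eqref{eq:char}.\qed

%%%%%%%%%%%%%%%%%%%%
\section{Comparison with rational models}
\label{sec:rational}
%%%%%%%%%%%%%%%%%%%%

Let $\la=(p'-p)\pi/p'<\pi/n$ and $1\le s<p'$. The simple quotient of $V^{s-1}_{N,n}$ is the state space of the critical $n\times n$ fused Forrester-Baxter chain with boundary heights $1$ and $s$.

\begin{Corollary}
The scaled spectrum of this chain converges, with generating function
\be
 \sum_{k\ge0}\big(\chi_{2kp'+s,\ell}(q)-\chi_{2(k+1)p'-s,\ell}(q)\big).
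\label{eq:alt}
\ee
For $P\ge2$, this is the branching function with labels $(1,s,\ell)$ of the minimal coset $\mathcal M(P,P';n)$, with $P,P'$ given by \eqref{eq:ident}.
\end{Corollary}

\begin{proof}
The simple TL module has a resolution by standard modules with the labels in \eqref{eq:alt}~\cite{RSA}. Applying the projectors preserves exactness. The algebraic multiplicity of each eigenvalue is therefore the corresponding alternating sum. By Theorem~\ref{thm:main}, only boundedly many terms contribute below a given scaled energy, so the limit can be taken term by term. Inserting \eqref{eq:char} gives the branching function as written in~\cite{TP}.
\end{proof}

This proves the conjecture of~\cite{TP} in these sectors, for unitary and nonunitary models alike.

%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
\label{sec:concl}
%%%%%%%%%%%%%%%%%%%%

We have derived the central charges, conformal weights and characters of the fused loop models from their fusion hierarchy, on the whole interval $0<\la<\pi/n$. Each coset $\LM(P,P';n)$ is obtained from the lattice model with $p'=P'$ and $p=P'-(P'-P)/n$. Equation \eqref{eq:pathenergy} also explains why the off-critical one-dimensional sums reproduce the critical spectrum.

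The theorem concerns the boundary conditions of~\cite{MPR}, which give the Kac label $r=1$ and the sectors $\ell\in\{0,n\}$. Other labels require boundary seams. We count eigenvalues with algebraic multiplicity and do not determine the Jordan cells. We make no claim about the cylinder, or about the range $\pi/n\le\la\le\pi-\pi/n$, for which \eqref{eq:ident} and its mirror image give no prediction.

\bigskip
\noindent{\Large\bf Appendices}
\appendix

%%%%%%%%%%%%%%%%%%%%
\section{A Hermitian realisation}
\label{app:spin}
%%%%%%%%%%%%%%%%%%%%

This appendix proves Proposition~\ref{prop:herm}.

\paragraph{Spin chain}
Let $S^z,S^\pm$ generate the spin-$\frac n2$ representation of $U_q(sl_2)$ at $q=e^{i\la}$. Since $n\la<\pi$, they can be taken real, with $S^-=(S^+)^t$. Put
\be
 L(u)=\begin{pmatrix}\sin(u+\la S^z)&\sin\la\;S^-\\ \sin\la\;S^+&\sin(u-\la S^z)\end{pmatrix},\qquad
 \begin{aligned}\mathsf M&=L_N(u-iz_N)\cdots L_1(u-iz_1),\\ \hat{\mathsf M}&=L_1(u+iz_1)\cdots L_N(u+iz_N).\end{aligned}
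\ee
We use Sklyanin's transfer matrix~\cite{Skl} with opposite boundary parameters,
\be
 \Tb_1^\xi(u)=\frac{\tr\big(K^+\mathsf MK^-\hat{\mathsf M}\big)}{\sin(\xi+u)\sin(\xi-u)},\qquad
 \begin{aligned}K^-&=\mathrm{diag}\big(\sin(\xi+u),\,\sin(\xi+\la-u)\big),\\ K^+&=\mathrm{diag}\big(\sin(\xi-\la-u),\,\sin(\xi+u)\big).\end{aligned}
\ee
This is an even commuting family. On vectors of weight $m$, the ratio $\Tb_1^\xi/\phi$ tends to $2\cos((2m+1)\la)$ as $u\to i\infty$. The limit $\xi\to i\infty$ gives the $U_q(sl_2)$-invariant transfer matrix. By Schur-Weyl duality, the restriction of this limit to the highest weight vectors of weight $d/2$ is $\Tb_1$ on $V^d_{N,n}$.

We need the following facts about fusion~\cite{KR,Zhou,RSV}. The fused transfer matrices $\Tb_j^\xi$ have the same form as $\Tb^\xi_1$. Their $K$-matrices are diagonal, of trigonometric degree $j$, and their denominator is the product of $j$ shifted copies of the one above. They satisfy \eqref{eq:hier} and the first two equations in \eqref{eq:values}. (The two terms on the right of \eqref{eq:hier} are the traces over the two composition factors of the auxiliary space on the left.) For $j\le n$, the fused $R$-matrix is real symmetric for real $u$. The product $R(u)R(\la-u)$ is a scalar, which can be read off on the highest weight vector. In particular, $R$ is a multiple of a unitary matrix on $x=\la/2$.

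For real $\xi$, it follows that $\Tb_j^\xi(u)^\dagger=\Tb_j^\xi(\bar u)$, so these operators are normal. For $\xi=\pi/2$, the denominators have no zeros in $|x|\le\la/2$. Unitarity then gives $\|\Tb_j^{\pi/2}\|\le C|\Phi_j^{[n]}|$ on $x=\la/2$.

\paragraph{Inclusion of spectra}
Let the $z_k$ be distinct and nonzero. Let $\mathcal K^\xi$ be the kernel of $\hat{\mathsf M}_{21}(-\xi)$ in weight $d/2$. For generic real $\xi$, the residue of $\Tb_1^\xi$ at $u=-\xi$ is a nonzero multiple of $\hat{\mathsf M}_{21}^\dagger\hat{\mathsf M}_{21}$. Hence $\mathcal K^\xi$ is invariant, and $\Tb_1^\xi$ acts on it as a polynomial of degree at most $N$ in $\cos2u$.

As $\xi\to i\infty$, a multiple of $\hat{\mathsf M}_{21}(-\xi)$ tends to the raising operator of $U_q(sl_2)$, which maps weight $d/2$ onto weight $d/2+1$. So $\mathcal K^\xi$ extends to an algebraic family of invariant subspaces, whose limit is $V^d_{N,n}$.

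Every eigenvalue on $\mathcal K^\xi$ satisfies the $N$ equations $T_{n+1}(iz_k)=0$ and has a prescribed value at $\la/2$. These are equations for $T_1$ that do not involve $\xi$. Their top-degree parts force $T_1$ to have $N+1$ distinct zeros as a polynomial in $\cos 2u$. They therefore have no solutions at infinity, and only finitely many solutions. It follows that the spectrum on $\mathcal K^\xi$, with multiplicities, is independent of $\xi$.

By continuity, every loop eigenvalue is an eigenvalue of $\Tb_j^\xi$ for all real $\xi$ and all $z_k\ge0$. This proves part (i).

\paragraph{Two further bounds}
Each normalised $R$-matrix has norm $1+O(|x-\la/2|)$ near the unitary line. Thus
\be
 |t_n|\le Ce^{CN|x-\la/2|}\quad\text{near }x=\la/2.
\label{eq:outside}
\ee
The normalised $R$-matrix at $u\pm iz_k$ has derivative $O(e^{-|y\pm z_k|})$ on that line. The $z_k$-derivative of $\Tb_n^{\pi/2}/\langle\omega_n\rangle$ therefore has norm at most $Ce^{-z_k}|\cos u|$ on $x=\pm\la/2$. By the maximum principle, the same bound holds in between. The operators are normal, so every continuous eigenvalue branch satisfies the Lipschitz bound
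\be
 |\partial_{z_k}t_n(iy)|\le Ce^{|y|-z_k}.
\label{eq:Lip}
\ee

\paragraph{Simplicity}
Take $\xi$ real and generic, so that the action on $\mathcal K^\xi$ is diagonalisable. Give $K^-$ the upper right entry $\sin(2u-\la)$. It still solves the reflection equation, and $\Tb_1^\xi$ changes by an operator that raises the weight. The limit $u\to i\infty$ distinguishes weight $d/2$ from all larger weights. Independent eigenvectors of weight $d/2$ therefore lift to independent eigenvectors of the modified family, with the same eigenvalue. It suffices to show that the modified family has one-dimensional joint eigenspaces. We use separation of variables~\cite{Niccoli}.

Let $\mathcal A,\mathcal B$ be the entries in the first row of $\mathsf MK^-\hat{\mathsf M}$. The commuting operators $\mathcal B(u)$ are triangular with respect to the weight. Their diagonal blocks are $\pm\sin(2u-\la)\mathsf M_{11}(u)\mathsf M_{11}(-u)$, which are themselves triangular. So $\mathcal B$ has the $(n+1)^N$ distinct eigenvalues
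\be
 \sin(2u-\la)\prod_k\sin(u-w_k)\sin(u+w_k),\qquad w_k\in\{iz_k-\tfrac{n\la}2,\dots,iz_k+\tfrac{n\la}2\}.
\ee
Denote the eigencovectors by $\langle w|$. By the reflection algebra~\cite{Skl}, $\langle w|\mathcal A(\pm w_k)$ is a multiple of the eigencovector with $w_k$ replaced by $w_k\mp\la$. It is zero if there is no such covector. The inversion relation gives
\be
 \langle w|\mathcal A(u)\mathcal A(\la-u)=\phi^{[n]}\phi^{[-n-2]}\sin(\xi+u)\sin(\xi+\la-u)\,\langle w|\qquad(u=-w_k).
\ee
Hence the raising coefficient is nonzero unless $w_k=iz_k+n\la/2$. Finally, the transfer matrix equals $k(u)\mathcal A(u)+k(-u)\mathcal A(-u)$, with $k=\sigma^{[1]}/(\sigma\sin(\xi+u))$. The eigenvalue equation at $u=w_k$ is thus a three-term recurrence in $w_k$. These recurrences determine all components of an eigenvector from the one with every $w_k=iz_k-n\la/2$. This proves part (ii).\qed

%%%%%%%%%%%%%%%%%%%%
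\section{A priori estimates}
\label{app:apriori}
%%%%%%%%%%%%%%%%%%%%

This appendix proves Proposition~\ref{prop:apriori}. We use the compactness theorem for subharmonic functions~\cite[Theorem 4.1.9]{Hor}. It states that a sequence which is locally bounded above, and does not tend to $-\infty$ locally uniformly, has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function. A continuous upper bound for the limit holds for the subsequence, up to $o(1)$, on compact sets. By the Riesz representation, the convergence also holds in $L^1$ on segments.

Fix $c$ so that $\Gamma\ge4c\zeta$ for $|x-\la/2|\le3\delta$, and so that the constant subtracted in the definition of $t$ is $O(e^{-4cN})$. We prove by induction on the height that
\be
 |t(u)t(\la-u)-1|\le e^{-c\zeta(y)}\qquad\big(|x-\tfrac\la2|\le\delta,\ \ |y|\le y_*\big).
\label{eq:H}
\ee
Put $Y=t_n(u)t_n(\la-u)-\kappa(u)\kappa(\la-u)$. By the maximum principle, \eqref{eq:H} holds at a given height if $|Y|\le e^{-2c\zeta}$ and $|t_n|\le e^{c\zeta}$ near that height, for $|x-\la/2|\le2\delta$. By \eqref{eq:Pl}, $Y$ vanishes to order $2N$ at $\la/2$. Together with \eqref{eq:outside} and the Schwarz lemma, this proves \eqref{eq:H} for $y_*=\delta$, if $\delta$ is small enough.

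Now assume \eqref{eq:H}, with $\Ec\le A\zeta_*$ and $\zeta_*$ large. We derive the conclusions of the proposition and then extend \eqref{eq:H} to $y_*+1$. Constants may depend on $A$.

\subsection{The transfer matrix eigenvalue}

By \eqref{eq:bound} and \eqref{eq:H}, $|t|\le C$ in the strip $|x|\le\la/2$. Also, $t$ has no zeros within $\delta$ of its sides for $|y|\le y_*$. The Poisson-Jensen formula writes $-\log|t|$ as the Green potential of the zeros plus the Poisson integral of the boundary values, with possibly a positive mass at infinity. In terms of $\alpha=\pi(\frac x\la+\frac12)$, the Green function is
\be
 \sum_{k\ge1}\frac2k\,e^{-k\pi|y-y'|/\la}\sin k\alpha\,\sin k\alpha'.
\label{eq:Green}
\ee
Differentiate at $u=\la/2$. A zero at $x'+iy'$ contributes to $\Ec$ a positive amount comparable to $\zeta(y')\sin\alpha'$. Only the boundary values can contribute negatively. They are $O(e^{-c\zeta})$, with their derivatives, below $y_*$, and they are at least $-C$ above it. The negative contribution is therefore $O(\zeta_*)$. Hence $\Ec\ge-C\zeta_*$, and the absolute values of all contributions add up to $O_A(\zeta_*)$.

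It follows that there are no zeros where $\zeta/\zeta_*$ is large, and that $\log|t|=O(\zeta_*/\zeta)$ away from the zeros for $|y|\le y_*$. By \eqref{eq:H}, this bound extends across $x=\la/2$. Integrating the resulting gradient bound gives the bounded logarithm on that line.

The sources occur in pairs at heights $\pm y'$. For a pair with $y'>|y|$, the term $k=1$ of \eqref{eq:Green} gives a multiple of $\re\cos(\pi u/\la)$. The remaining terms are smaller by a factor $O(\zeta(y')/\zeta(y))$. The boundary values below height $|y|+1$ contribute $O(\zeta(y)^{-2})$. Comparing with the derivative at $\la/2$ gives the real part of \eqref{eq:logt}. The imaginary part follows from the Borel-Carath\'eodory inequality, since $t$ is real on $x=0$.

We also record that $\log|t_n|$ is bounded in $L^1$ on vertical unit segments in $|x|\le\delta$, for $|y|\le y_*+O(1)$.

\subsection{The Baxter function}

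Take a real solution $Q$ of the lower degree, and put $\Dc=\log|\psi|$. This function is even in $x$ and in $y$, and subharmonic off the lines $x=a_k$. Let $y_1=\max(0,y_*-C)$, with $C$ such that \eqref{eq:logt} holds up to height $y_1+1$ when $y_1>0$. Define
\be
 m(y)=\max_{a+\delta\le x\le\pi-a-\delta}\Dc(x+iy),\qquad M=\zeta_*+\max_x\Dc(x+iy_1)-m(y_1).
\ee
On the half-cylinder $y\ge y_1$, the function $\Dc+dy$ is the sum of a subharmonic function that is bounded above and the Green potential of the density $\rho$ on the $n$ lines. Hence
\be
 \Dc(x+iy)\le m(y_1)+CM+(C-d)(y-y_1)\qquad(y\ge y_1).
\label{eq:outward}
\ee
Fix a large $R$, and put $y_2=y_*+R$. Let $S\ge1$ be the least number such that $|m(y)-m(y')|\le S(1+|y-y'|)$ for $|y|,|y'|\le y_2+2$.

\begin{Lemma}
\label{lem:S}
For every $\eta>0$, we have $S\le\eta M+C_{\eta,R}$.
\end{Lemma}

\begin{proof}
On $x=\delta$ with $|y|\le y_1$, equations \eqref{eq:R}, \eqref{eq:B} and \eqref{eq:logt} give
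\be
 \Dc(a+u)\le\max\big(\Dc(a+b+u),\,\Dc(a+\la+u)\big)+C\big(e^{-2\epsilon|y|}+e^{-\epsilon(y_1-|y|)}\big)
\label{eq:edge}
\ee
for a small $\epsilon>0$. With $w=u-\pi/2$, add to $\Dc$ a large multiple of the harmonic function
\[
 \log|\cos\epsilon w|+e^{-\epsilon y_1}\re\cos\epsilon w,
\]
which decreases with $|\re w|$. By \eqref{eq:edge}, the sum cannot attain its maximum over $a+\delta\le x\le\pi-a-\delta$ at an endpoint. By the maximum principle, this maximum $\tilde m(y)$ is an even convex function on $[-y_1,y_1]$. It differs from $m(y)$ by $C|y|+O(1)$. So $m(y)\le m(y_1)+C(1+y_1-|y|)$ on this interval, and it suffices to bound the variation of $m$ between the heights $y_1-1$ and $y_2+2$.

Suppose the lemma fails. Then there is a sequence with $S\to\infty$ and $M\le S/\eta$. Consider the functions $(\Dc(u+iy_1)-m(y_1))/S$. By the last bound, \eqref{eq:R} and \eqref{eq:outward}, they are at most $C/\eta+o(1)$ on compact subsets of the interior of $\Sigma$. Each vanishes somewhere on a fixed compact segment. A subsequence therefore converges to a subharmonic function $f$ that is bounded above.

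Since $\log|t_n|/S\to0$ in $L^1_{\rm loc}$, equation \eqref{eq:R} shows that $f$ satisfies \eqref{eq:edge} for all small $x>0$, at all heights and with no error term. As before, $\max_xf(x+iy)$ is convex in $y$. It is bounded above, so it is constant. Then $f$ attains its supremum at an interior point, and $f$ is constant. Thus $m$ varies by $o(S)$ on bounded intervals around $y_1$. This gives $S=o(S)$, a contradiction.
\end{proof}

Put $\varpi(y)=C_RS+Me^{-\epsilon(y_2-|y|)}$. For functions on a vertical line, write $f\preceq g$ if the integral of $(f-g)^+$ over each unit segment at height $|y|\le y_2$ is at most $C\varpi(y)$. Here and in the next lemma, $C$ does not depend on $R$.

\begin{Lemma}
\label{lem:M}
We have $\Dc-m\preceq0$ on every vertical line, and $M=O(\zeta_*)$. For $n\ge2$, we also have $\log|t_1|\le C\varpi$ on a strip $|x|\le x'$ with $x'>n\la/2$.
\end{Lemma}

\begin{proof}
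On lines in $\Sigma$, the first claim follows from the definition of $m$ and from \eqref{eq:R} with $0\le x\le\delta$. For $n=1$ there are no other lines. Subharmonicity also gives $m-\Dc\preceq0$ on lines in the interior of $\Sigma$.

Let $n\ge2$. Choose $n\la/2<x'<x''<\bar x$, with $x'\ne(\pi-\la)/2$ and $x'\neq\pi-\la-a$. Near the heights $\pm y_2$, equation \eqref{eq:outward} gives $\Dc-m\le C\varpi$. There, $\Dc$ is subharmonic on the whole cylinder up to a term $O(\zeta_*)$, so $\Dc-m$ is $O(\varpi)$ in $L^1$. By \eqref{eq:TQn} and subharmonicity, $\log|t_1|\le C\varpi$ at these heights for $|x|\le x''$.

Let $K\ge0$ be the least number such that $\Dc-m\le K\varpi$ on the segment $x=x'-\la$, $|y|\le y_2$. We bound $K$ in three steps.

First, apply the Poisson inequality to $\Dc$ in the rectangle $x'-\la\le x\le a$, $|y|\le y_2$. Averaging changes $m$ by $O(S)$. Seen from $x\ge x''-\la$, the harmonic measure of the left side is bounded away from $1$. For small $\epsilon$ there is thus a fixed $\vartheta<1$ such that
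\be
 \Dc-m\preceq\vartheta K\varpi\qquad(x''-\la\le x\le\pi/2).
\label{eq:contr}
\ee
On a fixed line other than $x=a$, this holds pointwise up to $C\varpi$.

Second, use \eqref{eq:TQn} on $x=x''$. After reflection in $x=\pi/2$ if necessary, both shifted arguments lie in the range of \eqref{eq:contr}. So $\log|t_1|\preceq\vartheta K\varpi$ on this line. Since $t_1$ is bounded on $x=0$, the Poisson inequality gives $\log|t_1|\le(\vartheta K+C)\varpi$ for $|x|\le x'$.

Third, solve \eqref{eq:TQn} for $\psi^{[-2]}$ on $x=x'$. This gives $K\le\vartheta K+C$, so $K\le C$. The remaining lines are reached by solving \eqref{eq:TQn} for $\psi^{[-2]}$ repeatedly.

If $y_1\ge1$, then $t_n$ and the sine factors are bounded below near height $y_1$, so these bounds hold pointwise at that height. Therefore $M\le\zeta_*+CC_RS+Ce^{-\epsilon R}M$. Taking $R$ large and then $\eta$ small in Lemma~\ref{lem:S} gives $M=O(\zeta_*)$. If $y_1<1$, then $\zeta_*\ge N/C$. In this case $M\le CN$, because the maximum of a polynomial of degree $O(N)$ on a circle exceeds its maximum on a fixed arc by a factor of at most $e^{CN}$.
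\end{proof}

The two lemmas bound $S$ in terms of $\zeta_*$. Equation \eqref{eq:outward} at $y=y_1+1$ then bounds $d$.

\subsection{The induction step}

Let $\eta>0$. If $R$ and then $\zeta_*$ are large enough, the lemmas give $\varpi\le\eta\zeta_*$ for $|y-y_*|\le2$. At these heights, and for $|x-\la/2|\le3\delta$, write \eqref{eq:R} as
\[
 t_n=g_0+g_1,\qquad g_0=\frac{\sigma^{[n]}\,\psi(a+b+u)}{\sigma\,\psi(a+u)}.
\]
Up to errors whose $L^1$ norm is $O(\eta\zeta_*)$, we have $\log|g_0|\le0$ and $\log|g_1|\le-4c\zeta$. Since $\psi$ is even about $\pi/2$, we also have $g_0(u)g_0(\la-u)=\kappa(u)\kappa(\la-u)$. So every term of $Y$ contains a factor $g_1$.

The functions $Y$ and $t_n$ are holomorphic, so the sub-mean inequality turns these estimates into pointwise bounds. For small $\eta$, we obtain $|Y|\le e^{-2c\zeta}$ and $|t_n|\le e^{c\zeta}$ on $|x-\la/2|\le2\delta$. Thus \eqref{eq:H} holds up to $y_*+1$. The hypotheses of Proposition~\ref{prop:apriori} at one height imply them at all smaller heights, so the induction is complete.\qed

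%%%%%%%%%%%%%%%%%%%%
\section{Limits at intermediate heights}
\label{app:plateau}
%%%%%%%%%%%%%%%%%%%%

Along a low-lying sequence, we can take $\zeta_*$ constant in Appendix~\ref{app:apriori}. Then $d$, $M$, $S$ and $\varpi$ are bounded. Because $d$ is bounded, Lemmas~\ref{lem:S} and~\ref{lem:M} now apply to every real solution $Q$.

Consider a sequence of heights that is either zero or intermediate. After translation and normalisation, $\psi$ converges along a subsequence on each strip between the lines $x=a_k$. On $\Sigma$, the limit is nonzero and grows at most exponentially, at a bounded rate. Also $t\to1$ by \eqref{eq:logt}, so \eqref{eq:R} becomes
\be
 \psi(a+b+u)=B(u)\,\psi(a+u)\qquad(0<x<\la).
\label{eq:per}
\ee

\subsection{Proof of Proposition~\ref{prop:plateau}}

For $n=1$, the claim is that $t_1\to1$, which we know. Let $n\ge2$. By Lemma~\ref{lem:M} and \eqref{eq:Rm}, $t_1$ is bounded on $|x|\le x'$, and $t_{n-1}$ is bounded on closed substrips of $|x|<\la$. Pass to a convergent subsequence, and eliminate $\psi$ from the limits of \eqref{eq:Rm} and \eqref{eq:TQn}. For $x$ slightly larger than $-\la/2$, this gives
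\be
 t_1^{[n+1]}=\mu\,t_{n-1}^{[-1]},\qquad \mu=\frac{\sigma^{[-1]}\sigma^{[n+2]}}{\sigma\,\sigma^{[n+1]}\,\kappa}.
\label{eq:glue}
\ee
This relation and its mirror image glue the two strips into a cylinder of circumference $(n+2)\la$. It is an instance of Zamolodchikov periodicity~\cite{Zam}.

At intermediate heights, $\mu\to1$. By Liouville's theorem, the limit of $t_1$ is then a constant $\tau$. The hierarchy \eqref{eq:hier} becomes the Chebyshev recurrence, so $U_n(\tau/2)=\lim t_n=1$. This equation has finitely many roots. By continuity in the height, the root is the same at all intermediate heights. It equals the value at $i\infty$ of the limit of $t_1$ taken at height zero.

It remains to show that the limit at height zero is unique. The difference of two such limits is a bounded solution of the scalar Riemann-Hilbert problem \eqref{eq:glue}. The coefficient $\mu$ tends to $1$ exponentially at both ends of the cylinder. A nonzero bounded solution therefore has at most $\frac2\pi\Delta\arg\mu$ zeros~\cite{Gakhov}, where the increment is taken from $y=0$ to $y=\infty$ along the gluing line.

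The argument of $\sin(2u+\alpha)$ increases by $\frac\pi2-\{2x+\alpha\}$, where braces denote the representative modulo $\pi$ in $(0,\pi)$. So the sines in $\mu$ contribute $\pi$ if $x>b/2-\la$, and $0$ otherwise. The factor $1/\kappa$ contributes $\pi$ if $x<-b/2$, and $0$ otherwise. The number of zeros is thus $0$ if $b>\la$, and at most $4$ if $b\le\la$.

On the other hand, \eqref{eq:W} and evenness of $Q$ give $t_j(\pm\la/2)=\sin((j+1)\la)/\sin\la$. The difference therefore has four zeros, two in each strip. If $b\le\la$, then \eqref{eq:values} gives $t_1(\pm\frac{\pi-\la}2)=O(e^{-\Gamma(b/2)})\to0$, which provides two more. Hence the difference vanishes. At $\la_0$ we have $\mu=1$, so $t_1$ is constant and equal to $t_1(\la_0/2)=2\cos\la_0$.\qed

\subsection{The Baxter function on $\Sigma$}

\begin{Lemma}
\label{lem:r}
At intermediate heights, every limit of $e^{iu}\psi$ on $\Sigma$ is a linear combination of the functions $e^{i\pi ru/b}$, with $r$ odd and bounded. If $\la_\infty/\pi$ is irrational, only $r=\pm1$ occur.
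\end{Lemma}

\begin{proof}
By \eqref{eq:per} and \eqref{eq:B}, the limit changes sign under $u\to u+b$. The growth bound gives the first claim.

Now let $\la_\infty/\pi$ be irrational. Choose a basis of real solutions that is orthonormal in $L^2$ of a unit segment of $x=\pi/2$ at the given height, where $\psi$ is real. Its limit spans a two-dimensional space. By \eqref{eq:W} and \eqref{eq:bal}, the corresponding functions $e^{iu}\psi$ have a constant Wronskian with step $\la$. Two exponentials with distinct exponents $r$ have a nonzero Wronskian. So the two leading exponents of the space add up to zero, as $y\to+\infty$ and also as $y\to-\infty$. At intermediate heights, the space is therefore spanned by $e^{\pm i\pi ru/b}$ for a single $r$. By continuity, $|r|$ is the same at all such heights, and it can be read off from the limit at height zero.

A Fourier transform applied to $\log B$ gives a solution $\psi_0$ of \eqref{eq:per} that has no zeros and is even about $\pi/2$. By \eqref{eq:B}, $e^{iu}\psi_0$ has leading exponent $r=1$ as $y\to+\infty$. Every limit at height zero is $\psi_0$ times a polynomial in $\cos\frac{2\pi}b(u-\frac\pi2)$, so its leading exponent is at most $1$. Two distinct odd integers that are at most $1$ and add up to zero must be $\pm1$.
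\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Reciprocity and quantisation}
\label{app:quant}
%%%%%%%%%%%%%%%%%%%%

This appendix proves Proposition~\ref{prop:quant}. We may pass to subsequences. We evaluate one contour integral in two ways.

\paragraph{Choice of $Q$ and of the contour}
Take a real solution $Q$. If $z>0$, choose it so that it does not vanish at $iz\pm n\la/2$. This is possible because $W_1(iz+\frac{n+1}2\la)\neq0$. Then no two zeros of $Q$ in the upper half-plane differ by $\la$, since \eqref{eq:TQ} would produce infinitely many further zeros.

The function $\tilde m$ of Lemma~\ref{lem:S} is convex with bounded slope. We can therefore choose intermediate heights $y_0$ near which it is asymptotically linear, with $\zeta(y_0)\le\log N$ and $|y_0-z|\to\infty$. At these heights, the limit in Lemma~\ref{lem:r} is a single exponential $e^{i\pi ru/b}$. Put $Z(y)=\int_0^y\rho$. After moving $y_0$ by $o(1)$, we may assume that
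\be
 Z(y_0)-\frac{r\la}{2b}\in\mathbb Z.
\label{eq:tune}
\ee

\paragraph{The functional}
On each horizontal line, take continuous branches of
\be
 F=\log(e^{iu}Q),\qquad F_0=\sum_{k=1}^n\int\log\sin(u-a_k-iy')\,\rho(y')\,dy',\qquad X=\log\frac{\phi^{[n]}}{\phi^{[-n]}}.
\ee
The branch of $X$ is fixed by continuation from $X(0)=0$ along the imaginary axis. Let $\oint$ denote the integral over one period, from left to right. Define
\be
 \mathfrak a_F=F^{[2]}-F^{[-2]}-X,\qquad \Rc(F)=\oint(\mathfrak a_F-X)\,dF.
\ee
The quadratic part of $\Rc$ is symmetric, so
\be
 \Rc(F+f)-\Rc(F)=2\oint\mathfrak a_F\,df+\oint(f^{[2]}-f^{[-2]})\,df.
\label{eq:var}
\ee
We study $\mathcal S(y)=\Rc(F)-\Rc(F_0)-8\pi^2nZ(y)^2$.

For $0\le x\le\la$, put $e=\log\langle-\gamma^{[-1]}\rangle$. By \eqref{eq:bal}, $\mathfrak a_{F_0}$ is constant on $|x|\le a$. On $\Sigma$,
\be
 d\mathfrak a_{F_0}=de(u-a)-de(u-a-b),
\label{eq:da}
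\ee
where each term is present only where it is defined. Moreover,
\be
 (\partial_y-i\partial_x)\,\partial_xF_0=-2\pi i\rho(y)\sum_k\delta(x-a_k),\qquad \partial_xe(iy)=-2\pi\rho(y).
\label{eq:dbar}
\ee
Evaluating just to the right of $x=a$ gives $\partial_y\mathfrak a_{F_0}=-4\pi i\rho$. Hence $\mathfrak a_{F_0}=-4\pi iZ$ on $|x|\le a$.

\paragraph{Moving the contour to infinity}
By \eqref{eq:var} and \eqref{eq:dbar}, $\partial_y\Rc(F_0)=-16\pi^2nZ\rho$ for $y\ne z$. By Cauchy's theorem, $\Rc(F)$ is locally constant. So $\mathcal S$ changes only by jumps, which are of two kinds.

When the line moves up through a zero $u_0$ of $Q$, the function $F$ acquires a step of $-2\pi i$. By \eqref{eq:var}, $\mathcal S$ jumps by $-4\pi i\,\mathfrak a_F(u_0)$ modulo $4\pi^2\mathbb Z$. Equation \eqref{eq:TQ} gives $e^{\mathfrak a_F(u_0)}=-1+O(e^{-4y_0})$. There are $O(\zeta(y_0))$ zeros above $y_0$, by \eqref{eq:wind} below. These jumps thus add up to $o(1)$ modulo $4\pi^2\mathbb Z$.

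When the line moves up through $y=z$, the function $X$ increases by $2\pi i$ on $n\la/2<x<\pi-n\la/2$. By \eqref{eq:R} at $u=\la/2+iz$, the jump of $\mathcal S$ is
\be
 -4\pi i\log\big(e^{ib}B(\tfrac\la2+iz)\,e^{2\pi i\theta}\big)\equiv8\pi^2\theta+o(1)\pmod{4\pi^2\mathbb Z}.
\ee
If $z<y_0$ this jump is absent, but then $\theta\equiv o(1)$ modulo $1$ by \eqref{eq:logt}.

As $y\to\infty$, we have $d(F-F_0)\to\pm is\,du$, and $\mathfrak a_{F_0}$ tends to the constant $-4\pi iZ(\infty)$, with $2Z(\infty)\in\mathbb Z$. Altogether,
\be
 \mathcal S(y_0)\equiv-2\pi\la s^2-8\pi^2\theta+o(1)\pmod{2\pi^2\mathbb Z}.
\label{eq:S1}
\ee

\paragraph{The function $f=F-F_0$ at height $y_0$}
Write $U_j=U_j(\cos\la_0)$. These numbers are positive for $0\le j\le n$, and $U_n=1$. Consider \eqref{eq:TQn}, or \eqref{eq:R} if $n=1$, at the $n$ points $a_k+u$ with $x>0$ small, and continue it analytically across $x=0$. This is a tridiagonal system for the values of $e^{iu}\psi$ at these points. Its matrix tends to the constant matrix with diagonal entries $2\cos\la_0$, off-diagonal entries $-1$ and determinant $U_n$. Its two boundary values are taken at points of $\Sigma$, and the second carries the factor $e^{e(u)}$.

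Solving the system shows that $e^{i(a_k+u)}\psi(a_k+u)$ is proportional to
\be
 e^{i\pi ru/b}\Big(U_{n-k}+o(1)+\big(U_{k-1}+o(1)\big)\,e^{i\pi r\la/b}e^{e(u)}\Big),
\label{eq:two}
\ee
where the errors are holomorphic in a fixed disc. Now $e(iy_0)=-2\pi iZ$, so by \eqref{eq:tune} the two terms have the same phase at $x=0$. In the variable $\nu=2\pi\rho(y_0)(x-a_k)$, the function $f-i\pi ru/b$ near $x=a_k$ therefore equals a constant plus
\be
 \log\big(U_{n-k}e^{\nu/2}+U_{k-1}e^{-\nu/2}\big)-\tfrac12|\nu|.
\label{eq:profile}
\ee
The error is $o(1)$ in total variation. Away from the lines, $f-i\pi ru/b$ has variation $o(1)$. On $\Sigma$ this is the choice of $y_0$. Between the lines it follows by running \eqref{eq:TQn} to the left from $\Sigma$ and using the symmetry $x\to-x$.

The profiles \eqref{eq:profile} are real, and $\re f$ is periodic. Hence $\oint df=i\pi^2r/b+o(1)$. But $\oint df$ lies in $i\pi+2\pi inZ+2\pi i\mathbb Z$, and by \eqref{eq:tune} so does $i\pi^2r/b$. We conclude that, exactly,
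\be
 \oint df=\frac{i\pi^2r}b.
\label{eq:wind}
\ee

\paragraph{Evaluation at height $y_0$}
The profiles depend only on $n$, and the lines $x=a_0$ and $x=a_{n+1}$ lie in the interior of $\Sigma$ modulo $\pi$. Therefore
\be
 \oint(f^{[2]}-f^{[-2]})\,df=-\frac{2\pi^3r^2\la}{b^2}+C_n+o(1),
\label{eq:quad}
\ee
where $C_n$ depends only on $n$. Next, \eqref{eq:da}, \eqref{eq:wind} and an integration by parts give
\be
 2\oint\mathfrak a_{F_0}df=\frac{8\pi^3rZ}b+2\int_{x=0}^\la\big(f(a+b+u)-f(a+u)\big)\,de(u).
\label{eq:lin}
\ee
For $0<x\le\la/2$, equation \eqref{eq:R} shows that the bracket equals
\[
 i\pi r+\log t(u)-\log\big(1+g(u)\big)+O(e^{-cy_0}).
\]
Here $|g|\le Ce^{-c\nu}$ and $g\to U_{n-1}e^{-\nu}$, with $\nu=2\pi\rho(y_0)x$. The other half of the interval is its mirror image. We integrate the four terms separately, using
\be
 \int_{x=0}^\la de\in4\pi iZ+2\pi i\mathbb Z,\qquad de=-\frac{4\pi N}\la e^{i\pi u/\la}\big(1+o(1)\big)\,du.
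\ee
The constant $i\pi r$ contributes $-8\pi^2rZ$ to \eqref{eq:lin}, modulo $4\pi^2\mathbb Z$. By \eqref{eq:logt}, $\log t$ contributes $8\pi^2\Ec+o(1)$. The third term contributes $4\int_0^\infty\log(1+U_{n-1}e^{-\nu})\,d\nu+o(1)$, and the last contributes $o(1)$.

Adding \eqref{eq:quad} and \eqref{eq:lin}, and using $\pi=b+n\la$, we find
\be
 \mathcal S(y_0)\equiv8\pi^2\Ec-\frac{2\pi^2r^2\la}b-8\pi^2n\Big(Z-\frac{r\la}{2b}\Big)^2+C_n'+o(1)\pmod{4\pi^2\mathbb Z}.
\ee
The square is an integer by \eqref{eq:tune}. Comparison with \eqref{eq:S1} proves \eqref{eq:quant}, and Lemma~\ref{lem:r} gives the statement about $r$.\qed

%%%%%%%%%%%%%%%%%%%%
\section{Phases of the paths}
\label{app:phases}
%%%%%%%%%%%%%%%%%%%%

This appendix proves Proposition~\ref{prop:phases}. Let $\mathfrak r_j$ be the value of $\sigma T_n/(\sigma^{[n]}\Phi_n^{[n]})$ at $\la/2+iz_j$. The definition of $t_n$ gives
\be
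 2\pi\theta_j=\arg\mathfrak r_j+\int_{n\la/2}^{n\la/2+b}\partial_yV(x+iz_j)\,dx-\arg B(\tfrac\la2+iz_j).
\label{eq:thetaj}
\ee
By continuity, $\theta_1=0$ on the face $z_1=0$, and $\theta_{j+1}=\theta_j$ on the face $z_{j+1}=z_j$. We may therefore compute along the edges on which all spacings but one are infinite.

On the edge where $z_1$ varies, $\mathfrak r_1=1$. The integral in \eqref{eq:thetaj} goes from $0$ to $bn/2$. So \eqref{eq:B} gives $2\pi\theta_1=bn/2-n\la$, which is $\theta_1=G(n+1)-G(1)$.

\paragraph{Reduction to two sites}
Now let $z=z_{j+1}-z_j$ vary, and write $(s'',s',s)=(s_{j-1},s_j,s_{j+1})$. The integrals in \eqref{eq:thetaj} contribute $bn$ to the increment of $2\pi(\theta_{j+1}-\theta_j)$. We must find the winding of $\mathfrak r_{j+1}/\mathfrak r_j$.

Measure $u$ from $iz_j$, and absorb the other sites in an exponential factor of $Q$. In the limit, \eqref{eq:TQ} becomes
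\be
 TQ=\varphi^{[n]}Q^{[-2]}+\varphi^{[-n]}Q^{[2]},\qquad\varphi(u)=\sin u\,\sin(u-iz).
\label{eq:TQ2}
\ee
The ratio $T/\varphi$ tends to $2\cos s\la$ at $+i\infty$ and to $2\cos s''\la$ at $-i\infty$. So only the constant term of $T$ is unknown.

By reflection, assume $s\ge s''$. The limit of the space in Proposition~\ref{prop:Q} is two-dimensional. Its elements are sums of exponentials $e^{i\alpha u}$, with least exponent $-n\pm s$ and greatest exponent $n\pm s''$. One of them therefore has all its exponents in $\{s-n,s-n+2,\dots,s''+n\}$. On this span, \eqref{eq:TQ2} is an eigenvalue problem for the constant term, of size $n+1-(s-s'')/2$.

This is the Baxter equation of the closed two-site transfer matrix
\be
 \tr\big(\mathrm{diag}(e^{-i\beta},e^{i\beta})\,L_2(u-iz)L_1(u)\big),\qquad \beta=\tfrac12(s+s'')\la,
\label{eq:closed}
\ee
in weight $(s-s'')/2$. That weight space has the same dimension. For generic $\beta$ and $z$, the Bethe ansatz is complete~\cite{TV}, so the two characteristic polynomials agree identically. Thus $T$ is an eigenvalue of \eqref{eq:closed}. The fusion hierarchy then identifies $\mathfrak r_{j+1}/\mathfrak r_j$ with the ratio of the normalised spin-$\frac n2$ transfer matrices of the closed chain at its two inhomogeneities. Each of these is a unitary $R$-matrix times a twist.

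\paragraph{The winding number}
At $u=iz/2$, the matrix \eqref{eq:closed} is Hermitian and tridiagonal, with nonzero off-diagonal entries. Its spectrum is therefore simple for all real $\beta$ and all finite $z$. This allows us to treat $s+s''$ as a real parameter. After division by $\varphi$, the matrix tends as $z\to\infty$ to the diagonal matrix with entries
\be
 2\cos s'\la,\qquad s'\in\{\max(s,s'')-n,\ \max(s,s'')-n+2,\ \dots,\ \min(s,s'')+n\}.
\label{eq:set}
\ee
Shifting all three heights by $\pi/\la$ only changes the sign of \eqref{eq:closed}, so we may assume that $|s'|\le\pi/(2\la)$. Let $k$ be the number of elements of \eqref{eq:set} with modulus less than $|s'|$. Our sheet is then the $(k+1)$th largest eigenvalue.

At $z=\infty$, the $R$-matrix is diagonal, with entries $e^{i\la(n^2/2-2m_1m_2)}$, where $2m_1=s'-s''$ and $2m_2=s-s'$. The ratio $\mathfrak r_{j+1}/\mathfrak r_j$ is its square times $e^{2i\beta(m_1-m_2)}$. It follows that
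\be
 \theta_{j+1}-\theta_j=\frac n2-w-\frac\la{4\pi}\big(s^2-2s'^2+s''^2\big)
\label{eq:w}
\ee
for an integer $w$. The last term is continuous along the sheet when its label passes from $s'$ to $-s'$. Hence $w$ does not change if we deform $\beta$ to $0$ and then let $\la\to0$.

At $\beta=0$, the ratio is the square of the $R$-matrix. For small $\la$, this is close to $1$ unless $z=O(\la)$. On the scale $z=\la\eta$, the matrix \eqref{eq:closed} divided by $\la^2$ tends to $2\,\boldsymbol S_1\cdot\boldsymbol S_2$ plus a scalar. Our sheet thus has total spin $n-k$. The rational $R$-matrix acts on it by
\[
 \pm\prod_{l=n-k+1}^n\frac{l-i\eta}{l+i\eta}.
\]
The square of this expression winds $-k$ times as $\eta$ goes from $0$ to $\infty$. Therefore $w=k$.

\paragraph{The local energy}
Equation \eqref{eq:w} now reads $\theta_{j+1}-\theta_j=G(s)-2G(s')+G(s'')+H_j$, with
\be
 H_j=\frac n2-k-\frac{|s|-2|s'|+|s''|}4.
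\ee
By symmetry, assume $s\ge|s''|$. We claim that $2k\le|s'|+n-s$. If $s'\ge0$, the elements counted by $k$ lie in $[s-n,s')$, which proves the claim. If $s'<0$, they lie in $(s',-s')$, so $k<|s'|\le n-s$, which proves it again. Thus $H_j\ge(s-|s''|)/4\ge0$.

If the heights are below $\pi/(2\la)$, no shift is needed. The condition $s+s'\ge n+2$ then shows that every element of \eqref{eq:set} below $s'$ has smaller modulus. So the claim is an equality, and $H_j=|s-s''|/4$. Summing over $j$ completes the proof.\qed

\end{document}
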